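\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\mc}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{\mc{X}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sk}{\mathsf{s}}
\newcommand{\he}{\mathsf{p}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SO}{\mathsf{SO}}
\DeclareMathOperator{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\Id}{\mathsf{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
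\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title[Realization of the algebraic types]{Realization of the algebraic types of $\SO^*(2n)$- and $\SO^*(2n)\Sp(1)$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chrysikos, Gregorovi\v{c} and Winther expressed the first-order integrability conditions of $\SO^*(2n)\Sp(1)$- and $\SO^*(2n)$-structures through five, respectively seven, components of the intrinsic torsion, and asked whether any of the resulting classes is empty. We prove that all $32$ classes of $\SO^*(2n)\Sp(1)$-structures occur on compact manifolds, for every $n\geq 2$. For $n\geq 3$ we realize $127$ of the $128$ classes of $\SO^*(2n)$-structures, including $\mc{X}_1,\dots,\mc{X}_5$ and $\mc{X}_7$. We do not decide the last class, $\mc{X}_6$, but we show that it occurs if and only if $(1-|X|^2)^{-3/2}$ is locally the modulus of a Fueter-regular function of one quaternionic variable.
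\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An \textsf{almost hypercomplex skew-Hermitian} (hs-H) structure on a manifold of dimension $4n$, $n>1$, is a pair $(H,\omega)$ formed by an almost hypercomplex structure and a non-degenerate $H$-Hermitian 2-form. Keeping only the almost quaternionic structure $Q$ spanned by $H$, one obtains an \textsf{almost quaternionic skew-Hermitian} (qs-H) structure $(Q,\omega)$. The respective structure groups are $\SO^*(2n)$ and $G:=\SO^*(2n)\Sp(1)$.

Chrysikos, Gregorovi\v{c} and Winther \cite{CGW1} decomposed the intrinsic torsion module of $\SO^*(2n)$ into $G$-modules, $\mc{H}=\X_1\oplus\dots\oplus\X_7$, where
\begin{gather*}
\X_1=[\K S^3\Hh]\,,\quad \X_2=[\Lambda^3\E S^3\Hh]\,,\quad \X_3=[\K\Hh]\,,\quad \X_5=[S^3_0\E\Hh]\,,\\
\X_6=[\E S^3\Hh]\,,\quad \X_4\cong\X_7\cong[\E\Hh]\,.
\end{gather*}
Write $\X_I$ for the sum of the $\X_i$ with $i\in I$. The intrinsic torsion module of $G$ is $\mc{H}/\X_{67}\cong\X_{12345}$. The integrability theorems of \cite[Section 1]{CGW2} say that $Q$ is quaternionic exactly for the type $\X_{345}$, and that $\omega$ is closed exactly for the type $\X_{15}$. For hs-H structures, $H$ is hypercomplex exactly for $\X_{3457}$, and $\omega$ is closed exactly for $\X_{1567}$.

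These statements are pointwise. They leave open whether, through differential identities, the vanishing of some components forces the vanishing of others. This does happen for other groups, for instance for $\mathsf{G}_2$, see \cite{MMS}. Accordingly, the numbers $2^5$ and $2^7$ are only upper bounds for the numbers of classes. Problem II of \cite[Section 6]{CGW2} asks for realizations of the pure types, and whether there are empty classes.

Only scattered cases seem to be known. The examples in \cite{CGW2} are of qs-H types $\X_1$, $\X_4$ for $n=2$ and $\X_3$ for $n=3$, and of hs-H types $\X_{17}$, $\X_3$, $\X_{47}$ and $\X_{1234567}$. Chrysikos, Cort\'es and Gregorovi\v{c} \cite{CCG} found hs-H structures with torsion in $\X_{3457}$ and in $\X_{57}$ on Swann bundles. Chrysikos and Gregorovi\v{c} \cite{CG} classified the homogeneous torsion-free qs-H manifolds and gave homogeneous examples of type $\X_4$.

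Our first result settles the question for qs-H structures, in every dimension and on compact manifolds.

\begin{mainthm}\label{A}
Let $n\geq2$ and $I\subset\{1,\dots,5\}$. There is a compact $4n$-dimensional manifold with a real-analytic almost qs-H structure whose torsion component $\X_i$ vanishes identically for $i\notin I$, and is non-zero on a dense open set for $i\in I$. For $i\in I\setminus\{4\}$ it is nowhere zero. The manifold is a nilmanifold, unless $n=2$, $2\in I$ and $3\notin I$, in which case it is a solvmanifold.
\end{mainthm}

For hs-H structures the module $[\E\Hh]$ occurs twice, so $\mc{H}$ has infinitely many $G$-submodules, and we treat all of them. A structure has \textsf{exact type} $W$ if at every point its intrinsic torsion generates the $G$-module $W$. We denote by $\mc{C}\subset\X_{47}$ the copy of $[\E\Hh]$ produced by conformal changes of $\omega$. It differs from both $\X_4$ and $\X_7$.

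\begin{mainthm}\label{B}
Let $n\geq3$. Every $G$-submodule $W\subset\mc{H}$ other than $\X_6$ and $\X_6\oplus\mc{C}$ is the exact type of an almost hs-H manifold of dimension $4n$. In particular, this holds for the $127$ modules $\X_I$ with $I\subset\{1,\dots,7\}$ and $I\neq\{6\}$.
\end{mainthm}

Thus the integrability conditions of \cite{CGW2} imply no further vanishing. Every qs-H structure of type $\X_I$ is of type $\X_{I'}$ only if $I\subset I'$, even among compact manifolds. For $n\geq 3$ the same holds among all hs-H structures, provided that $I\neq\{6\}$.

Theorem \ref{B} falls one class short of a full answer, and we have not been able to decide that class. We do reduce it to a question which involves neither $n$ nor $G$-structures. Put $(i_0,i_1,i_2,i_3)=(1,i,j,k)$, and call a quaternion-valued function $F$ of $X=\sum X_\mu i_\mu$ \textsf{regular} if it satisfies Fueter's equation $\sum_\mu(\partial F/\partial X_\mu)\,i_\mu=0$.

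\begin{mainthm}\label{C}
For $n\geq3$ the following are equivalent:
\begin{enumerate}
\item[${\sf 1)}$] there is a $4n$-dimensional almost hs-H manifold of exact type $\X_6$;
\item[${\sf 2)}$] there is one of exact type $\X_6\oplus\mc{C}$;
\item[${\sf 3)}$] on some non-empty open subset of the unit ball of $\Hn$ there is a regular function $F$ with $|F|^2=(1-|X|^2)^{-3}$.
\end{enumerate}
\end{mainthm}

Realizing torsion classes on nilmanifolds is a well-established method, see \cite{AGS} for the almost Hermitian case and \cite{MCS} for the almost quaternion-Hermitian case. Here it works especially well, because $\E$ has large isotropic subspaces. The difficult classes are those which contain $\X_6$ but no copy of $[\E\Hh]$. For these the triple $H$ must solve an overdetermined equation of Dirac type.

Section \ref{sec1} gives two explicit invariants which determine the torsion of a coframe. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}. The last of these relies on the local classification of special symplectic connections by Cahen and Schwachh\"ofer \cite{CS}. Section \ref{sec5} lists what remains open.

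\section{The intrinsic torsion of a coframe}\label{sec1}

\subsection{Conventions}
Let $V$ be the standard real representation of $G$, and write $V^*\otimes\C=\E\otimes\Hh$. The space $\Hh$ has a basis $h_+,h_-$ with $\langle h_+,h_-\rangle=1$, $\bar h_+=h_-$ and $\bar h_-=-h_+$. The space $\E\cong\C^{2n}$ has an antilinear map $e\mapsto\bar e$ of square $-1$ and a compatible non-degenerate symmetric form $g$. We also write $g=\sum_Ae_A\otimes e^A\in S^2\E$, where $e_A$ and $e^A$ are dual bases. Juxtaposition is the symmetric product, $uv=\frac12(u\otimes v+v\otimes u)$. For $e\in\E$ put $e^\pm=e\otimes h_\pm$, so that $\overline{e^+}=\bar e^{\,-}$ and $\overline{e^-}=-\bar e^{\,+}$. The standard hs-H structure is
\[
e^+\circ J_1=ie^+\,,\quad e^+\circ J_2=e^-\,,\quad J_3=J_1J_2\,,\quad \omega=\sum_Ae_A^+\wedge e^{A-}\,.
\]
We identify $\Hn$ with the span of $\Id,J_1,J_2,J_3$. Then $e^++\bar e^{\,+}j:V\to\Hn$ is left $\Hn$-linear for every $e\in\E$.

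A coframe $\theta:TM\to V$ defines an almost hs-H structure. It is given by the complex 1-forms $\theta^*e_A^+$, which we again call $e_A^+$. These may be any forms which, together with their conjugates, trivialize $T^*M\otimes\C$. The connection making $\theta$ parallel has torsion $\dd\theta$. Lowering an index with $\omega$, this becomes
\begin{equation}\label{tplus}
t=t_++\overline{t_+}\,,\qquad t_+=\sum_A\dd e_A^+\otimes e^{A-}\,.
\end{equation}
The intrinsic torsion is the class of $t$ in $\mc{H}=(\Lambda^2V^*\otimes V^*)/\delta(V^*\otimes\fr{so}^*(2n))$, where $\delta$ is the Spencer operator.

\subsection{Two invariants}
For $t=(uh_1\wedge vh_2)\otimes wh_3$, with $u,v,w\in\E$ and $h_l\in\Hh$, define
\begin{align*}
\sN(t)&=(u\wedge v)\otimes w\otimes h_1h_2h_3\,,\\
\sB(t)&=u\otimes vw\otimes\big(2\langle h_2,h_3\rangle h_1-\langle h_1,h_3\rangle h_2\big)-v\otimes uw\otimes\big(2\langle h_1,h_3\rangle h_2-\langle h_2,h_3\rangle h_1\big)\,.
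\end{align*}
Both maps are $G$-equivariant and commute with conjugation. The terms of $t_+$ are of three kinds:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
t&\sN(t)&\sB(t)\\ \hline
(u^+\wedge v^+)\otimes w^-&(u\wedge v)\otimes w\;h_+^2h_-&(u\otimes vw-v\otimes uw)\,h_+\\
(u^+\wedge v^-)\otimes w^-&(u\wedge v)\otimes w\;h_+h_-^2&-(u\otimes vw+2v\otimes uw)\,h_-\\
(u^-\wedge v^-)\otimes w^-&(u\wedge v)\otimes w\;h_-^3&0
\end{array}
\end{equation}

\begin{lem}\label{NB}
The pair $(\sN,\sB)$ induces an isomorphism
\[
\mc{H}\otimes\C\cong(\Lambda^2\E\otimes\E\otimes S^3\Hh)\oplus(\E\otimes S^2\E\otimes\Hh)\,.
\]
If $Y\in\fr{gl}(n,\Hn)\otimes\C$ corresponds to $\sum_AYe_A\otimes e^A=u\otimes w$, then $\delta(vh\otimes Y)$ has $\sN=0$ and $\sB=3\,v\otimes uw\otimes h$.
\end{lem}

\begin{proof}
We have $\delta(vh\otimes Y)=(vh\wedge u^+)\otimes w^--(vh\wedge u^-)\otimes w^+$, which is killed by $\sN$. Let $\sB'$ be defined like $\sB$, with $v\otimes w$ and $u\otimes w$ in place of $vw$ and $uw$. Since $\langle h,h_-\rangle h_+-\langle h,h_+\rangle h_-=h$, we find $\sB'(\delta(vh\otimes Y))=3\,v\otimes u\otimes w\otimes h$. Hence $\delta(V^*\otimes\fr{gl}(n,\Hn))$ has dimension $16n^3$. The map $\sN$ is onto, so its kernel has dimension $(32n^3-8n^2)-(16n^3-8n^2)=16n^3$, and the two spaces coincide. Finally, $\fr{so}^*(2n)$ corresponds to $\Lambda^2\E\subset\E\otimes\E$.
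\end{proof}

Put $\kappa(v)=\sum_A(v\wedge e_A)\otimes e^A$ and $\sigma(v)=\sum_Ae_A\otimes ve^A$. Then
\[
\Lambda^2\E\otimes\E=\K\oplus\Lambda^3\E\oplus\kappa(\E)\,,\qquad \E\otimes S^2\E=\K\oplus S^3_0\E\oplus(\E\otimes g)\oplus\sigma(\E)\,.
\]
Here $\K$ consists of the trace-free tensors with vanishing alternation, respectively with vanishing symmetrization. The first decomposition gives $\X_1$, $\X_2$ and $\X_6$. The second gives $\X_3$, $\X_5$ and $\X_{47}$. We call the component in $\X_{467}$ the \textsf{trace part} of the torsion.

For a product of coframes we have $\E=\E'\oplus\E''$, and the invariants $\sN,\sB$ add. In particular, a class in $\X_1$, $\X_2$, $\X_3$ or $\X_5$ for one factor has the same type on the product.

\subsection{The trace part}
For $\beta=\beta_0+\sum_a\beta_aJ_a\in V^*\otimes\Hn$, put
\[
\hat\beta=\sum_{a=1}^3\beta_a\circ J_a\in V^*\,.
\]
The module $V^*\otimes\fr{sp}(1)$ is the sum of $[\E S^3\Hh]=\{\hat\beta=0\}$ and of a copy of $V^*$. The latter consists of the elements with $\beta_a=\xi\circ J_a$, for which $\hat\beta=-3\xi$. If we write $\beta=\beta_0+\beta_1i+\gamma j$ with a complex 1-form $\gamma$, and take types with respect to $J_1$, then
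\begin{equation}\label{hat}
\hat\beta=\beta_1\circ J_1+2\re(\gamma^{1,0}\circ J_2)\,.
\end{equation}

\begin{lem}\label{trace}
The map $\delta$ identifies $V^*\otimes\Hn$ with $\X_{467}$, and $V^*\otimes\fr{sp}(1)$ with $\X_{67}$. On $\mc{C}=\delta(V^*\otimes\Id)$ the invariant $\sB$ takes values in $\E\otimes g\otimes\Hh$. On $\X_7$ it takes values in $S^3\E\otimes\Hh$.
\end{lem}

\begin{proof}
By Lemma \ref{NB}, $\delta(vh\otimes\Id)$ has $\sN=0$ and $\sB=3\,v\otimes g\otimes h$. The space $\delta(V^*\otimes\fr{sp}(1))\otimes\C$ is spanned by the tensors $\sum_A(vh\wedge e_Ah')\otimes e^Ah'$. For these,
\[
\sN=\kappa(v)\otimes hh'^2\,,\qquad \sB=-\big(v\otimes g+2\sigma(v)\big)\otimes\langle h,h'\rangle h'\,,
\]
and $v\otimes g+2\sigma(v)$ is totally symmetric.
\end{proof}

So the trace part is described by its $\X_6$-component and by the pair of covectors $(\beta_0,\hat\beta)$. Within $\X_{47}$, the module $\mc{C}$ is given by $\hat\beta=0$ and $\X_7$ by $\beta_0=0$. The $\X_4$-component of the underlying qs-H structure vanishes precisely when $\beta_0=0$. The normalization of \cite{CGW1} places $\X_4\subset\mc{H}$ inside $\delta(V^*\otimes[S^2_0\E])$. We only use that it differs from $\mc{C}$ and from $\X_7$.

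Let $q:M\to\Hn\setminus\{0\}$ be a function. The coframe $q\theta$ defines a rotated admissible basis of $Q$ and the 2-form $|q|^2\omega$, and
\begin{equation}\label{twist}
\dd(q\theta)=q\,(\dd\theta+q^{-1}\dd q\wedge\theta)\,.
\end{equation}
Non-zero quaternions preserve every $G$-submodule of $\mc{H}$. As far as types are concerned, replacing $\theta$ by $q\theta$ therefore \emph{adds $q^{-1}\dd q$ to the trace part and changes nothing else}.

\begin{lem}\label{remove}
Let $z=x+iy$ be a function such that $\dd z$ is nowhere zero and of type $(1,0)$. Suppose that the trace part $\beta$ of $\theta$ has no $\X_6$-component, that $\beta_0$ and $\hat\beta$ are constant linear combinations of $\dd x$ and $\dd y$, and that $\hat\beta\neq0$. Then, for a suitable $q$, the trace part of $q\theta$ lies in $\X_6$ and is nowhere zero.
\end{lem}

\begin{proof}
Take $q=\exp(\varphi+i\psi)$, with $\varphi,\psi$ real linear functions of $x,y$. This adds $(\dd\varphi,\dd\psi\circ J_1)$ to $(\beta_0,\hat\beta)$. Since $\dd y\circ J_1=\dd x$ and $\dd x\circ J_1=-\dd y$, the sum can be made zero, and then $\dd\psi\neq0$. The form $\dd\psi\,J_1$ is not of the shape $\sum_a(\xi\circ J_a)J_a$, so it has a non-zero $\X_6$-component.
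\end{proof}

\section{Compact $\SO^*(2n)\Sp(1)$-structures of every type}\label{sec2}

\subsection{Building blocks}
Choose $e_1,e_2,f_1,f_2\in\E$ with $\bar e_1=e_2$, $\bar f_1=f_2$ and
\[
g=2(e_1f_1+e_2f_2)+g_0\,,
\]
where $g_0\in S^2\E_0$ and $\E_0$ is the orthogonal complement of these four vectors. Put $a_l=e_l^+$ and $b_l=f_l^+$. Then
\begin{gather*}
\bar a_1=e_2^-\,,\quad \bar a_2=-e_1^-\,,\quad \bar b_1=f_2^-\,,\quad \bar b_2=-f_1^-\,,\\
t_+=\dd a_1\otimes f_1^-+\dd a_2\otimes f_2^-+\dd b_1\otimes e_1^-+\dd b_2\otimes e_2^-+(\text{terms from }\E_0)\,.
\end{gather*}

\begin{lem}\label{blocks}
Let $\chi$ be a nowhere vanishing complex function. The following terms contribute nowhere vanishing elements of $\X_1$, $\X_2$, $\X_3$ and $\X_5$, respectively, and nothing else:
\begin{enumerate}
\item[$({\sf T}1)$] $\chi\,\bar a_1\wedge\bar a_2$ in $\dd b_1$;
\item[$({\sf T}2)$] $\chi\big((u^+\wedge v^+)\otimes w^-+(v^+\wedge w^+)\otimes u^-+(w^+\wedge u^+)\otimes v^-\big)$ in $t_+$, where $u,v,w\in\E$ are linearly independent;
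\item[$({\sf T}3)$] $a_1\wedge\bar a_1-a_2\wedge\bar a_2$ in $\dd b_1$, together with $2a_1\wedge\bar a_2$ in $\dd b_2$;
\item[$({\sf T}5)$] $\chi\,a_1\wedge\bar a_2$ in $\dd b_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{table}, omitting $\chi$. For $({\sf T}1)$ we get $\sN=(e_1\wedge e_2)\otimes e_1\,h_-^3$ and $\sB=0$. For $({\sf T}2)$, $\sN$ is a non-zero element of $\Lambda^3\E\,h_+^2h_-$, and the three contributions to $\sB$ cancel. For $({\sf T}3)$,
\[
t_+=(e_1^+\wedge e_2^-)\otimes e_1^-+(e_2^+\wedge e_1^-)\otimes e_1^--2(e_1^+\wedge e_1^-)\otimes e_2^-\,,
\]
so $\sN=0$ and $\sB=3(e_1\otimes e_1e_2-e_2\otimes e_1^2)h_-$. For $({\sf T}5)$ we get $\sN=0$ and $\sB=3e_1\otimes e_1^2\,h_-$.

All traces vanish, since $e_1,e_2$ span an isotropic plane. Each of these tensors has a single non-zero weight with respect to $J_1$, so it cannot cancel against its conjugate.
\end{proof}

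From now on $\ep_l=1$ if $l\in I$, and $\ep_l=0$ otherwise.

\subsection{Nilmanifolds}

\begin{prop}\label{nil}
Let $I\subset\{1,2,3,5\}$, and suppose that $n\geq3$, or that $n=2$ and $2\notin I$. There is a $4n$-dimensional simply connected nilpotent Lie group, admitting a lattice, with a left-invariant coframe such that $\dd a_1=\dd a_2=0$ and the non-zero torsion components are exactly the $\X_i$ with $i\in I$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_{2n-4}$ be an orthonormal basis of $\E_0$. Consider the equations
\begin{align*}
\dd a_1&=\dd a_2=0\,,\qquad \dd u_1^+=\ep_2\,a_1\wedge a_2\,,\qquad \dd u_l^+=0\quad(l\geq2)\,,\\
\dd b_1&=\ep_1\,\bar a_1\wedge\bar a_2+\ep_2\,a_2\wedge u_1^++\ep_3(a_1\wedge\bar a_1-a_2\wedge\bar a_2)+\ep_5\,a_1\wedge\bar a_2\,,\\
\dd b_2&=\ep_2\,u_1^+\wedge a_1+2\ep_3\,a_1\wedge\bar a_2\,.
\end{align*}
The right-hand sides are closed, so we obtain a real Lie algebra. It is nilpotent and has rational structure constants. By Malcev's criterion \cite{Mal}, the simply connected group has a lattice. The terms with $\ep_2$ form the block $({\sf T}2)$ for $e_1,e_2,u_1$, and Lemma \ref{blocks} gives the type.
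\end{proof}

\subsection{Dimension eight}
It remains to produce $\X_2$ when $n=2$.

\begin{prop}\label{nil8}
Let $n=2$ and $\{2,3\}\subset I\subset\{1,2,3,5\}$. There is a compact nilmanifold with an invariant almost qs-H structure whose non-zero torsion components are exactly the $\X_i$ with $i\in I$.
\end{prop}

\begin{proof}
The equations
\begin{gather*}
\dd a_1=\dd b_2=0\,,\qquad \dd a_2=2a_1\wedge\bar a_1\,,\\
\dd b_1=\bar a_1\wedge b_2-a_1\wedge\bar b_2+\ep_1\,\bar a_1\wedge\bar a_2+\ep_5\,a_1\wedge\bar a_2
\end{gather*}
again define a rational nilpotent Lie algebra. Apart from the blocks $({\sf T}1)$ and $({\sf T}5)$,
\[
t_+=2(e_1^+\wedge e_2^-)\otimes f_2^--(f_2^+\wedge e_2^-)\otimes e_1^-+(e_1^+\wedge f_1^-)\otimes e_1^-\,.
\]
By \eqref{table},
\[
\sN(t_+)=\big(c+\kappa(e_1)\big)h_+h_-^2\,,\qquad \sB(t_+)=-\big(\tfrac12e_1\otimes g+\sigma(e_1)+\Theta\big)h_-\,,
\]
where
\begin{align*}
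c&=(e_1\wedge e_2)\otimes f_2+(e_2\wedge f_2)\otimes e_1+(f_2\wedge e_1)\otimes e_2\in\Lambda^3\E\,,\\
\Theta&=e_1\otimes e_2f_2+e_2\otimes e_1f_2-2f_2\otimes e_1e_2-e_1\otimes e_1f_1+f_1\otimes e_1^2\,.
\end{align*}
The tensor $\Theta$ is trace-free with vanishing symmetrization, so $0\neq\Theta\in\K$. These terms therefore contribute to $\X_2$, $\X_3$, $\X_6$ and $\X_7$ only. The last two disappear on passing to $(Q,\omega)$.
\end{proof}

For the remaining types we use the following coframe on $\C^4$, with coordinates $z=x+iy$ and $w_1,w_2,w_3$:
\begin{equation}\label{osc}
\begin{gathered}
a_1=\dd z\,,\qquad a_2=e^{-z}\dd w_1\,,\qquad b_2=e^{z}\dd w_2\,,\\
b_1=\dd w_3+\tfrac12(w_2\dd w_1-w_1\dd w_2)+(\ep_1+\ep_5e^{\bar z-z})\,\bar a_2\,.
\end{gathered}
\end{equation}
The periodic coefficient $e^{\bar z-z}$ is of the kind familiar from Nakamura's solvmanifolds \cite{Nak}.

\begin{prop}\label{solv}
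Let $2\in I\subset\{1,2,5\}$. The non-zero torsion components of \eqref{osc} are exactly the $\X_i$ with $i\in I$, and they vanish nowhere. The coframe descends to a compact solvmanifold.
\end{prop}

\begin{proof}
We have $\dd a_2=a_2\wedge a_1$, $\dd b_2=a_1\wedge b_2$ and
\[
\dd b_1=b_2\wedge a_2-\ep_1\,\bar a_1\wedge\bar a_2-\ep_5e^{\bar z-z}a_1\wedge\bar a_2\,.
\]
This is the block $({\sf T}2)$ for $e_2,e_1,f_2$, together with $({\sf T}1)$ and $({\sf T}5)$. The transformations
\[
(z,w_1,w_2,w_3)\mapsto\big(z+\tau,\;e^\tau w_1+p_1,\;e^{-\tau}w_2+p_2,\;w_3+p_3+\tfrac12(p_1e^{-\tau}w_2-p_2e^\tau w_1)\big)
\]
form a solvable group acting simply transitively on $\C^4$. Those with $\im\tau\in\pi\Z$ preserve \eqref{osc}.

Let $\phi=(1+\sqrt5)/2$ and $R=\Z[i]\oplus\Z[i]\phi$. Let $p\mapsto p'$ be the $\Z[i]$-linear automorphism of the ring $R$ with $\phi'=-1/\phi$. The pairs $(p,p')$ form a lattice in $\C^2$, and $pr'-p'r\in\sqrt5\,\Z[i]$ for $p,r\in R$. Hence the transformations with
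\[
\tau\in2\Z\log\phi+2\pi i\Z\,,\qquad (p_1,p_2)=(p,p')\,,\ p\in R\,,\qquad p_3\in\tfrac{\sqrt5}{2}\Z[i]
\]
form a discrete cocompact subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{nil}, \ref{nil8} and \ref{solv} cover all $I\subset\{1,2,3,5\}$, with $\beta_0=0$ in every case. To add $\X_4$ we make a conformal change, as in \cite{CGW2}. Each of our manifolds fibres over a torus, so it carries a non-constant real-analytic function $f$. By \eqref{twist}, the coframe $e^f\theta$ has $\beta_0=\dd f$, which is non-zero on a dense open set. The other components are only rescaled.
\end{proof}

\section{The algebraic types of $\SO^*(2n)$-structures}\label{sec3}

In this section $n\geq3$. The real $G$-modules $\X_i$ are then irreducible, and $\X_4\cong\X_7$ is the only isomorphism among them. This includes $\X_2$ for $n=3$. Indeed, the Hodge star on $\Lambda^3\C^6$ has square $-1$ and commutes with conjugation, so conjugation interchanges its two eigenspaces.

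Since $V^*$ is absolutely irreducible, every $G$-submodule of $\mc{H}$ has the form
\[
W=\X_I\oplus(L\otimes V^*)\qquad\text{or}\qquad W=\X_I\oplus(L\otimes V^*)\oplus\X_6\,.
\]
Here $I\subset\{1,2,3,5\}$, and $L\subset\R^2$ is a subspace, referring to the coordinates $(\beta_0,\hat\beta)$. The module $\mc{C}$ corresponds to $L=\R(1,0)$.

\subsection{Types obtained by rotating a nilpotent coframe}

\begin{prop}\label{easy}
If $W$ does not contain $\X_6$, or if $L\not\subset\R(1,0)$, then $W$ is the exact type of an almost hs-H manifold.
\end{prop}

\begin{proof}
Take the group of Proposition \ref{nil}, whose trace part is zero. Write $a_1=\dd z$, $a_2=\dd w$, $z=x+iy$ and $X=z+wj$. Then $\dd X$ is $\Hn$-linear. Put $\xi=\dd\log|X|=\re(\dd X\,X^{-1})$.

For $q=\bar X/|X|$ we have $q^{-1}\dd q=-\im(\dd X\,X^{-1})$, whose components are $\beta_a=\xi\circ J_a$. So this form has no $\X_6$-component, and $\hat\beta=-3\xi$. For $q=e^{iy}$ we have $\hat\beta=\dd x$ and a non-zero $\X_6$-component. With $s\in\R$, this gives the following trace parts for $q\theta$:
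\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
q&(\beta_0,\hat\beta)&L&\X_6\text{-component}\\ \hline
1&(0,0)&0&\text{zero}\\
e^x&(\dd x,0)&\R(1,0)&\text{zero}\\
|X|^{s-1}\bar X&(s\xi,-3\xi)&\R(s,-3)&\text{zero}\\
e^x\bar X/|X|&(\dd x,-3\xi)&\R^2&\text{zero}\\
e^{sx+iy}&(s\,\dd x,\dd x)&\R(s,1)&\text{non-zero}\\
e^{y+iy}&(\dd y,\dd x)&\R^2&\text{non-zero}
\end{array}
\]
On the open set $X\notin\R$, the torsion generates the stated module at every point.
\end{proof}

\subsection{Types containing $\X_6$ but no vectorial component}
The next proposition is the main step towards Theorem \ref{B}.

\begin{prop}\label{hard}
For every non-empty $I\subset\{1,2,3,5\}$ there is an almost hs-H manifold of exact type $\X_I\oplus\X_6$.
\end{prop}

\begin{proof}
We distinguish four cases. Two of them use the following observation. If $u_1$ is isotropic and $u_1,\bar u_1$ span a non-degenerate plane, then the endomorphism acting by $i$ on $u_1$, by $-i$ on $\bar u_1$ and by zero on the orthogonal complement belongs to $\fr{so}^*(2n)$. We denote it by $Y_0$.

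\smallskip
\noindent\textsf{Case 1: $3\in I$.}
Choose a basis $u_1,\dots,u_{2n-4}$ of $\E_0$ such that $u_1$ is isotropic, $u_2\in\C\bar u_1$, $g(u_1,u_2)=1$, and the other vectors are orthogonal to $u_1,u_2$. On $\C^{2n}$, with coordinates $z=x+iy$, $w_1,w_2,w_3$ and $\zeta_l$, put $\rho=-\frac12\ep_2e^{-2x}$ and
\begin{gather*}
a_1=\dd z\,,\qquad a_2=e^{\bar z}\dd w_1\,,\qquad b_2=e^{-z}\dd w_2\,,\\
b_1=\dd w_3+w_1\dd\bar w_2+(\ep_1\bar z+\ep_5z)\,\dd\bar w_1+\ep_2\,\zeta_1\dd\zeta_2\,,\\
u_1^+=e^{x+\rho}\dd\zeta_1\,,\qquad u_2^+=e^{x-\rho}\dd\zeta_2\,,\qquad u_l^+=e^x\dd\zeta_l\quad(l\geq3)\,.
\end{gather*}
The terms with $\ep_1$ and $\ep_5$ give the blocks $({\sf T}1)$ and $({\sf T}5)$, with $\chi=e^{-z}$. Next, $\dd\rho=\ep_2e^{-2x}(a_1-i\,\dd y)$, and the part containing $\dd y$ contributes a multiple of $\delta(\dd y\otimes Y_0)$, which is trivial in $\mc{H}$. The other terms with $\ep_2$ are
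\[
\dd u_1^+\ni e^{-2x}a_1\wedge u_1^+\,,\qquad \dd u_2^+\ni e^{-2x}u_2^+\wedge a_1\,,\qquad \dd b_1\ni e^{-2x}u_1^+\wedge u_2^+\,.
\]
They form the block $({\sf T}2)$ for $e_1,u_1,u_2$.

What is left consists of $\delta(\dd x\otimes\Id_{\E_0})$ and of the terms $\dd a_2=\bar a_1\wedge a_2$, $\dd b_2=-a_1\wedge b_2$, $\dd b_1\ni a_2\wedge\bar b_2$. The latter give
\[
t_+=-(e_2^+\wedge e_2^-)\otimes f_2^--(e_2^+\wedge f_1^-)\otimes e_1^--(e_1^+\wedge f_2^+)\otimes e_2^-\,.
\]
Apply \eqref{table}, and replace the result for the third summand by its conjugate. This does not change $t_++\overline{t_+}$. The contributions to $\sN$ are then
\[
0\,,\qquad -(e_2\wedge f_1)\otimes e_1\,h_+h_-^2\,,\qquad (e_2\wedge f_1)\otimes e_1\,h_+h_-^2\,,
\]
which cancel. The contributions to $\sB$ are
\[
3e_2\otimes e_2f_2\,h_-\,,\qquad (e_2\otimes e_1f_1+2f_1\otimes e_1e_2)h_-\,,\qquad (f_1\otimes e_1e_2-e_2\otimes e_1f_1)h_-\,.
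\]
Since $2\dd x=e_2^-+\overline{e_2^-}$, Lemma \ref{NB} shows that $\delta(\dd x\otimes\Id_{\E_0})$ adds $\frac32e_2\otimes g_0\,h_-$ and its conjugate. In total, $\sN=0$, and $\sB$ is the sum of
\[
\big(\tfrac32e_2\otimes g+3\,\Xi\big)h_-\,,\qquad \Xi=f_1\otimes e_1e_2-e_2\otimes e_1f_1\,,
\]
and its conjugate.

The tensor $\Xi$ has vanishing symmetrization, and the trace over its last two factors is $-e_2$. Thus $\Xi$ is the sum of $-\frac1{2n-1}(e_2\otimes g-\sigma(e_2))$ and of an element of $\K$, which is visibly non-zero. So the remaining terms contribute to $\X_3$, and not to $\X_1$, $\X_2$, $\X_5$ or $\X_6$. Their trace part does not lie in $\mc{C}$, that is, $\hat\beta\neq0$. Both $\beta_0$ and $\hat\beta$ are constant combinations of $e_2^-=\dd\bar z$ and its conjugate. Lemma \ref{remove} completes this case.

\smallskip
\noindent\textsf{Case 2: $3\notin I$ and $2\in I$.}
Let $\theta$ be the product of \eqref{osc} with a flat coframe. It has exact type $\X_I$. Put
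\[
Z=e^z\,,\qquad r=\re w_1\,,\qquad p=Z-rj\,,\qquad q=p/|p|\,.
\]
This choice comes from the Kelvin transform of the regular function $Z^{-1}$ in the three variables $(Z,r)$. For $\beta=q^{-1}\dd q$ we find
\[
|p|^2\beta=\im(\bar p\,\dd p)=|Z|^2\dd y\;i+(r\,\dd\bar Z-\bar Z\,\dd r)\,j\,.
\]
Since $2\,\dd r=Za_2+\bar Z\bar a_2$, the $(1,0)$-part of the coefficient of $j$ is $-\frac12|Z|^2a_2$. Moreover $a_2\circ J_2=\bar a_1$, so \eqref{hat} gives
\[
|p|^2\hat\beta=|Z|^2\dd x-|Z|^2\re\bar a_1=0\,.
\]
As $\beta_0=0$ and $\beta$ is nowhere zero, $q\theta$ has exact type $\X_I\oplus\X_6$.

\smallskip
\noindent\textsf{Case 3: $I=\{5\}$.}
Take orthonormal vectors $v_1$ and $v_2=\bar v_1$. Consider the product of the coframe
\[
v_1^+=e^z\dd z\,,\qquad v_2^+=e^{\bar z}\dd w
\]
on $\C^2$ with a flat coframe of quaternionic dimension $n-1$. Its torsion is $\delta(A)$, where
\[
A=\dd z\otimes(v_1\otimes v_1)+\dd\bar z\otimes(v_2\otimes v_2)\in V^*\otimes\fr{gl}(n,\Hn)\,.
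\]
By Lemma \ref{NB}, $\sN=0$, and $\sB$ is the sum of $3e^{-z}v_1\otimes v_1^2\,h_+$ and its conjugate. This tensor is totally symmetric, has non-zero trace, and is not a pure trace. So the type is $\X_{57}$. The form $\hat\beta$ is a non-zero constant combination of $e^{-z}v_1^+=\dd z$ and its conjugate, and Lemma \ref{remove} applies.

\smallskip
\noindent\textsf{Case 4: $I=\{1\}$ or $I=\{1,5\}$.}
We first work in quaternionic dimension one. Let $\E'$ be a non-degenerate plane spanned by isotropic vectors $u_1$ and $u_2=\bar u_1$. On $\C^2$ put $\rho=1+|z|^2$ and
\[
u_1^+=\rho\,\dd z\,,\qquad u_2^+=\dd w\,.
\]
Then $\dd u_1^+=i\nu\wedge u_1^+$, where $i\nu=(z\,\dd\bar z-\bar z\,\dd z)/\rho$. The torsion is thus $\delta\big(\frac\nu2\otimes(J_1+Y_0)\big)$, which is equivalent to $\delta(\frac\nu2\otimes J_1)$.

Multiply the coframe by $q=(1+\bar zj)/\sqrt\rho$. This is the spinor of Enneper's minimal surface, compare \cite{Fr}. We have $q^{-1}\dd q=-\frac\nu2i+\rho^{-1}\dd\bar z\,j$. By \eqref{twist}, the new torsion is, up to rotation, $\delta(\beta)$ with $\beta=\rho^{-1}\dd\bar z\,j$. Here $\beta_0=0$, and $\hat\beta=0$ by \eqref{hat}. The formulas in the proof of Lemma \ref{trace} show that $\sB=0$, and that $\sN$ is a nowhere vanishing element of $\Lambda^2\E'\otimes\E'\otimes S^3\Hh$.

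Now take the product with the group of Proposition \ref{nil} of quaternionic dimension $n-1\geq2$ and type $\X_{I\setminus\{1\}}$. A non-zero element of $\Lambda^2\E'\otimes\E'$ has vanishing alternation and non-zero trace, and it does not lie in $\kappa(\E)$ because $\E'\neq\E$. So the first factor contributes exactly $\X_1\oplus\X_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The modules not covered by Proposition \ref{easy} are $\X_I\oplus\X_6$ and $\X_I\oplus\X_6\oplus\mc{C}$. For $I\neq\emptyset$, the former is given by Proposition \ref{hard}. The latter follows on multiplying the coframe by $e^f$, where $\dd f$ is nowhere zero.
\end{proof}

\section{The pure type $\X_6$}\label{sec4}

An almost hs-H structure of type $\X_6$ is an admissible basis of a torsion-free qs-H structure. We therefore begin with the local description of the latter.

\subsection{The local model}
Let $\W=\Hn^{n+2}$ be a left vector space with a non-degenerate skew-Hermitian form $\sk$, linear in the first argument. For $a\in\fr{so}^*(2n+4)$, the form $\he(u,v)=\sk(au,v)$ is Hermitian. Put
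\[
\hat\Sigma=\{v\in\W:\sk(v,v)=0\,,\ \he(v,v)=1\}\,,\qquad \Sigma=\hat\Sigma/\Sp(1)\,.
\]
The form $\eta=\sk(\dd v,v)$ is real and descends to a contact form on $\Sigma$, whose Reeb field is generated by $a$. At $[v]$ we identify $\ker\eta$ with the quaternionic subspace
\[
T_v=\{x\in\W:\sk(x,v)=\he(x,v)=0\}\,,
\]
on which $\dd\eta=-2\re\sk$. Left multiplication and $\re\sk$ on $T_v$ define an almost qs-H structure on any local quotient $M$ of $\Sigma$ by the Reeb flow.

We use the theorem of Cahen and Schwachh\"ofer that \emph{every torsion-free qs-H structure is locally of this form, for some $a$}. See \cite[Theorem B]{CS} for the Lie algebra $\fr{so}^*(2n+4)$, and also \cite{CGW1,CG}. The contact manifold of \cite{CS} is the oriented projectivization of the cone of maximal root elements. Here these elements are the maps $u\mapsto\sk(u,v)v$ with $\sk(v,v)=0$, so it is the manifold of isotropic quaternionic lines.

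Locally, an admissible basis on $M$ is the same as a section $v$ of $\hat\Sigma\to\Sigma$ which commutes with the flow, up to sign. The triple $J_1,J_2,J_3$ acts on $T_v$ as $i,j,k$. Put $\alpha=\he(\dd v,v)$, an imaginary 1-form on $\Sigma$. We regard its restriction to $\ker\eta$ as a 1-form on $M$.

\begin{lem}\label{model}
The hs-H structure defined by $v$ has intrinsic torsion $\delta(\alpha)$. So it is of type $\X_6$ if and only if $\hat\alpha=0$. In this case
\begin{equation}\label{ricci}
12\,\he(x,x)=-\sum_{\mu=0}^3|\alpha(i_\mu x)|^2\qquad\text{for all }x\in T_v\,.
\end{equation}
\end{lem}

\begin{proof}
Choose a basis $v_l$ of $T_v$ which commutes with the flow and in which $\sk$ has its standard form. Then
\[
\dd v=\alpha v+\sum_l\theta^lv_l+\eta\,v'\,,\qquad v'=av-\he(av,v)v\,,
\]
and the $\theta^l$ descend to an adapted coframe on $M$. Apply $\dd$, restrict to $\ker\eta$, and project to $T_v$ along its $\sk$-orthogonal complement, which is spanned by $v$ and $av$. This gives $\dd\theta=\alpha\wedge\theta+\theta\wedge A$, with $A$ taking values in $\fr{so}^*(2n)$. Hence there is an $\SO^*(2n)$-connection $\nabla$ on $M$ with torsion $T(x,y)=\alpha(x)y-\alpha(y)x$. This proves the first two claims.

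Differentiating $\alpha=\he(\dd v,v)$ gives, for $x,y\in T_v$,
\begin{equation}\label{curv}
\dd\alpha(x,y)-[\alpha(x),\alpha(y)]=-2\im\he(x,y)\,.
\end{equation}
For an imaginary 2-form $\Omega=\sum\Omega_ai_a$ put
\[
S(\Omega)=\sum\big(\Omega_a(x,J_ax)+\Omega_a(J_bx,J_cx)\big)\,,
\]
the sum being over the cyclic permutations $(a,b,c)$ of $(1,2,3)$. This number does not change if $x$ is multiplied by a unit quaternion, or if the basis of $\im\Hn$ is rotated. The right-hand side of \eqref{curv} has $S=12\,\he(x,x)$.

The differentials of $\alpha$ on $\Sigma$ and on $M$ differ on $\ker\eta$ by an imaginary multiple of $\omega$, for which $S=0$. We may therefore compute on $M$, where
\[
\dd\alpha(x,y)=(\nabla_x\alpha)(y)-(\nabla_y\alpha)(x)+\alpha(T(x,y))\,.
\]
The first two terms contribute $\sum_\mu(\nabla_{i_\mu x}\hat\alpha)(i_\mu x)$ to $S$, which is zero.

For the other terms, we may assume that $\alpha(x)=0$, since $\alpha$ has a kernel on the 4-dimensional space $\Hn x$. Then $\hat\alpha=0$ says that the matrix $\alpha_a(J_bx)$ is symmetric and trace-free. After a rotation, $\alpha(J_ax)=\lambda_ai_a$ with $\sum\lambda_a=0$. Now $T(x,J_ax)=T(J_bx,J_cx)=-\lambda_aJ_ax$, and the left-hand side of \eqref{curv} has
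\[
S=-2\sum\lambda_a^2-2\sum\lambda_b\lambda_c=-\sum\lambda_a^2\,.\qedhere
\]
\end{proof}

\subsection{Reduction to quaternionic hyperbolic space}
Let $\Hn H^r$ be the space of positive lines for a Hermitian form $\he$ of signature $(1,r)$. A local unit section $v$ of the tautological bundle determines, as above, an admissible basis on $\Hn H^r$ and a form $\alpha=\he(\dd v,v)$. We call $v$ \textsf{harmonic} if $\hat\alpha=0$.

Let $v_0$ be a second section, with form $\alpha_0$, and write $v=qv_0$. Then $q^{-1}\alpha q=q^{-1}\dd q+\alpha_0$, and the two admissible bases are conjugate by $q$. Hence $v$ is harmonic if and only if
\begin{equation}\label{gauge}
\widehat{q^{-1}\dd q}=-\hat\alpha_0\,,
\end{equation}
where both sides are computed in the admissible basis of $v_0$.

\begin{prop}\label{descend}
If there is an almost hs-H manifold of exact type $\X_6$ with $n\geq3$, then some open subset of $\Hn H^1$ carries a harmonic section.
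\end{prop}

\begin{proof}
We use the local model. By \eqref{ricci}, $\he$ is negative semi-definite on $T_v$, with null space $D=\{x:\alpha(\Hn x)=0\}$. Since $\hat\alpha=0$, this space is already cut out by the $\Hn$-spans of two components of $\alpha$. So $D$ has quaternionic codimension $r\in\{1,2\}$ in $T_v$, and $D\neq0$ because $n\geq3$. We restrict to an open set on which $r$ is constant.

\smallskip
\noindent\textsf{Step 1: $D$ lies in the kernel $\W_0$ of $\he$.}
Let $y$ be a nowhere vanishing local section of $D$, viewed as a $\W$-valued function. The functional $\he(\cdot,y)$ vanishes on $T_v\oplus\Hn v$, which is the $\sk$-orthogonal complement of $v$. So $\he(\cdot,y)=\sk(\cdot,v)\lambda$ for some $\Hn$-valued function $\lambda$. Differentiating $\he(y,y)=0$ and $\sk(y,v)=0$ along $x\in T_v$ gives
\[
0=\re\he(\partial_xy,y)=\re\big(\sk(\partial_xy,v)\lambda\big)=-\re\big(\sk(y,x)\lambda\big)\,.
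\]
As $\sk(y,x)$ takes all values in $\Hn$, we get $\lambda=0$.

\smallskip
\noindent\textsf{Step 2: $\W/\W_0$ has signature $(1,r)$.}
By Step 1, $D=\{y\in\W_0:\sk(y,v)=0\}$. The functional $\sk(\cdot,v)$ cannot vanish on $\W_0\neq0$ for an open set of points $v$, since such a set spans $\W$. So $\dim_\Hn\W_0=n-r+1$, and $\W/\W_0=\Hn v\oplus T_v/D$. We obtain a map $\pi:\Sigma\to\Hn H^r$. The restriction of $\dd\pi$ to $\ker\eta$ is quaternionic and onto, with kernel $D$. Thus $\ker\dd\pi=D\oplus\R\zeta$ for a vector field $\zeta$ with $\eta(\zeta)=1$.

\smallskip
\noindent\textsf{Step 3: the section $v$ descends.}
Choose a local unit section $v_0$ on $\Hn H^r$. Modulo $\W_0$ we have $v=q\,(v_0\circ\pi)$, for an $\Sp(1)$-valued function $q$ on $\Sigma$. Put $\mu=q^{-1}\dd q$. On $\ker\dd\pi$ this form equals $q^{-1}\alpha q$, so it vanishes on $D$. As $\dd\mu=-\mu\wedge\mu$, the Lie derivative of $\mu$ along any section $y$ of $D$ vanishes.

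In the rest of this step, $J_a$ denotes the admissible basis on $\ker\eta$ which corresponds to $v_0$. Let $U$ be a section of $\ker\eta$ that projects to a vector field on $\Hn H^r$. Then the $J_aU$ are projectable too. As in \eqref{gauge}, the condition $\hat\alpha=0$ reads
\[
\sum_a\mu_a(J_aU)=-\hat\alpha_0(\pi_*U)\,.
\]
The right-hand side is constant along $y$, so $\sum_a\mu_a([y,J_aU])=0$. The bracket $[y,J_aU]$ lies in $\ker\dd\pi$, and modulo $D$ it equals $-\dd\eta(y,J_aU)\,\zeta$. Therefore
\[
\dd\eta\Big(y,\sum_a\mu_a(\zeta)J_aU\Big)=0\,.
\]
The value of $U$ at a point is arbitrary, $y\neq0$, and $\dd\eta$ is non-degenerate on $\ker\eta$. Hence $\mu(\zeta)=0$.

So $q$ is locally a function on $\Hn H^r$, and $qv_0$ is a harmonic section there. If $r=2$, restrict it to a quaternionic line $\Hn H^1\subset\Hn H^2$. The restriction is again harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
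A conformal change turns exact type $\X_6$ into exact type $\X_6\oplus\mc{C}$. Conversely, for the type $\X_6\oplus\mc{C}$ we have $\dd\omega=2\beta_0\wedge\omega$. Then $\dd\beta_0\wedge\omega=0$, so $\beta_0$ is closed and is locally removed by a conformal change. Thus ${\sf 1)}$ and ${\sf 2)}$ are equivalent.

Next, identify $\Hn H^1$ with the unit ball through $v_0=(1,X)/\sqrt{1-|X|^2}$. The admissible basis of $v_0$ is left multiplication on $\dd X$, and
\[
\alpha_0=-\frac{\im(\dd X\,\bar X)}{1-|X|^2}=\sum_a(\xi\circ J_a)\,i_a\,,\qquad \xi=-\tfrac12\,\dd\log(1-|X|^2)\,.
\]
By \eqref{gauge}, the section $qv_0$ is harmonic if and only if $\widehat{q^{-1}\dd q}=3\xi$. On the other hand, for any $\Hn$-valued 1-form $\beta$ on $\Hn$ and any $u\in\Hn$,
\[
\beta_0(u)-\hat\beta(u)=\re\sum_\mu\beta(i_\mu u)\,i_\mu=\re\Big(\sum_\mu\beta(i_\mu)\,i_\mu\,\bar u\Big)\,.
\]
So a non-vanishing function $F$ is regular exactly when $\beta=F^{-1}\dd F$ satisfies $\beta_0=\hat\beta$. It follows that $qv_0$ is harmonic if and only if $F=(1-|X|^2)^{-3/2}q$ is regular. By Proposition \ref{descend}, ${\sf 1)}$ implies ${\sf 3)}$.

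Finally, assume ${\sf 3)}$. Let $p_0,p_1$ span an $\sk$-isotropic quaternionic plane in $\W$, and put $au=\sk(u,p_0)p_0-\sk(u,p_1)p_1$. The kernel $\W_0$ of $\he$ is the $\sk$-orthogonal complement of this plane, and $\W/\W_0$ has signature $(1,1)$. Adding a combination of $p_0,p_1$ makes any vector outside $\W_0$ isotropic, so $\pi:\Sigma\to\Hn H^1$ is onto.

Since $a\W\subset\W_0$, the harmonic section given by $F$ pulls back to a section $v$ which commutes with the flow, and this section has $\hat\alpha=0$. If $\alpha$ vanished on some $T_v$, then \eqref{ricci} would give $T_v\subset\W_0$, and $T_v=\W_0$ by dimension. Then $v$ would be $\sk$-orthogonal to $\W_0$, so $v\in\Hn p_0+\Hn p_1\subset\W_0$, contrary to $\he(v,v)=1$. By Lemma \ref{model}, the structure has exact type $\X_6$.
\end{proof}

\section{Further directions and open problems}\label{sec5}

\begin{itemize}
\item[${\sf I)}$] Decide condition ${\sf 3)}$ of Theorem \ref{C}. By conformal invariance of the Dirac operator, it asks for a harmonic half-spinor of unit length on an open subset of real hyperbolic $4$-space. Structures defined by unit harmonic spinors are studied in \cite{BMM}. These are four equations for three unknown functions, and we expect that there is no solution, but we have no proof. If so, then for $n\geq3$ the class $\X_6$ is the only empty one among the $128$.
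\item[${\sf II)}$] For $n=2$ the module $\K$ is reducible, so $\X_1$ and $\X_3$ split further. Theorem \ref{A} does not distinguish these finer types, and Theorem \ref{B} does not cover $n=2$. We have also not treated the $\SO^*(2n)$-submodules of $\mc{H}$ which are not $\Sp(1)$-invariant.
\item[${\sf III)}$] Proposition \ref{nil} realizes the sixteen hs-H types contained in $\X_{1235}$ on compact manifolds, for $n\geq3$. Determine which of the other types of Theorem \ref{B} have compact models.
\end{itemize}

\end{document}
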